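\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Optimal initial data and sharp convergence rates for a quasilinear diffusion equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-negative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^{q_*}=0 \quad\hbox{in } (0,\infty)\times\real^N,\qquad q_*:=p-\frac{N}{N+1},
$$
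in the whole range $p>2N/(N+1)$, fast diffusion included. For Lipschitz continuous and integrable data, we prove that the solution approaches a universal Barenblatt profile with logarithmic scales if and only if the initial mass outside the ball of radius $R$ is $o((\log R)^{-(N+1)})$. For data lying below a Barenblatt solution, we identify a correction of relative order $\log\log t/\log t$ and show that the remaining error is $O(1/\log t)$, which is optimal.
\end{abstract}

\section{Introduction and results}\label{sec.intro}

This paper deals with the behavior as $t\to\infty$ of the solutions to
\begin{equation}\label{eq1}
\partial_t u-\Delta_p u+|\nabla u|^{q}=0 \quad\hbox{in } (0,\infty)\times\real^N,\qquad u(0)=u_0,
\end{equation}
where $N\ge1$, $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and
\begin{equation}\label{range}
p>p_c:=\frac{2N}{N+1},\qquad q=q_*:=p-\frac{N}{N+1}.
\end{equation}
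On the initial condition we only assume that
\begin{equation}\label{data}
u_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}

For general $q$, the exponent $q_*$ separates the range $q>q_*$, in which a positive amount of mass survives forever, from the range in which all the mass is absorbed \cite{ATU04,BtL08,BL99,IL12}. Below $q_*$ one meets very singular self-similar profiles \cite{BKL04,IL14} and, for $p>2$ and $q\le p-1$, patterns shaped by the Hamilton--Jacobi part \cite{ILV,LV07}. At $q=q_*$ the mass decays logarithmically. The same happens for critical zero order absorption, studied by Galaktionov and V\'azquez \cite{GV91} for the porous medium equation and by Benachour, Iagar and Lauren\c cot \cite{BIL} for fast diffusion.

Two convergence theorems are available for \eqref{eq1}--\eqref{range}. For $p=2$, Gallay and Lauren\c cot \cite{GL07} construct a center manifold and obtain a Gaussian profile with a universal logarithmic factor, provided $(1+|x|)^ku_0\in L^2(\real^N)$ for some $k>N/2$. For $p>2$ and compactly supported data, Iagar and Lauren\c cot \cite{IL15} prove uniform convergence to a universal Barenblatt profile with logarithmic scales. Neither theorem includes a rate. For $p>2$ and data without compact support, upper bounds on the mass are given in \cite{ATU04}.

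The fast diffusion range $p_c<p<2$ is recorded as open in \cite{IL15}, and we know of no later result on it. One difficulty there is that $q_*<1$ when $p<(2N+1)/(N+1)$, so that the absorption is neither convex nor locally Lipschitz continuous. For $p\le p_c$ the decay is exponential or there is extinction \cite[Theorem~1.1]{IL12}. Thus \eqref{range} is the full range in which logarithmic asymptotics can occur.

\medskip

\noindent\textbf{Main results.} Let $\eta:=1/(p(N+1)-2N)>0$ and $p':=p/(p-1)$. The Barenblatt profile of unit mass is
$$
B(\rho):=\Big(A-\frac{p-2}{p}\,\eta^{1/(p-1)}\rho^{p'}\Big)_+^{(p-1)/(p-2)}\quad(p\ne2),\qquad
B(\rho):=\frac{e^{-\rho^2/4}}{(4\pi)^{N/2}}\quad(p=2).
$$
We identify $B$ with the radial function $B(|y|)$ on $\real^N$, and $A>0$ is fixed by $\|B\|_1=1$. The radius of the support of $B$ is denoted by $\rho_*\in(0,\infty]$. The source-type solution of $\partial_tv=\Delta_pv$ with mass $M$ is
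$$
\cB_M(t,x):=\frac{M}{\ell(M,t)^N}\,B\Big(\frac{|x|}{\ell(M,t)}\Big),\qquad \ell(M,t):=(M^{p-2}t)^\eta .
$$
Finally, we set
$$
\kappa:=\frac1{N+1}\int_{\real^N}|\nabla B|^q\,dy,\qquad m_*(t):=(\kappa\log t)^{-(N+1)}.
$$

\begin{theorem}\label{th.1}
Assume \eqref{range} and \eqref{data}, and let $u$ be the solution to \eqref{eq1}. The following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item $\displaystyle\lim_{R\to\infty}(\log R)^{N+1}\int_{\{|x|>R\}}u_0(x)\,dx=0$.
\item For every $r\in[1,\infty]$,
$\displaystyle\lim_{t\to\infty}\frac{\|u(t)-\cB_{m_*(t)}(t)\|_r}{\|\cB_{m_*(t)}(t)\|_r}=0$.
\item For some $r\in[1,\infty]$, $\|u(t)\|_r/\|\cB_{m_*(t)}(t)\|_r\to1$ as $t\to\infty$.
\item $u(t,0)/\cB_{m_*(t)}(t,0)\to1$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Observe that
$$
\cB_{m_*(t)}(t,x)=\frac{1}{t^{N\eta}(\log t)^{p(N+1)\eta}}\,\cB_{M_*}\Big(1,\frac{x}{t^\eta(\log t)^{(2-p)(N+1)\eta}}\Big),\qquad M_*:=\kappa^{-(N+1)}.
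$$
For $p>2$, statement (b) with $r=\infty$ is therefore the conclusion of \cite[Theorem~1.1]{IL15}, and for $p=2$ statement (b) is the conclusion of \cite[Theorem~1]{GL07}. Theorem~\ref{th.1} describes exactly the data in the class \eqref{data} for which these conclusions hold, and it covers $p_c<p<2$ as well. The threshold does not depend on $p$. Condition (a) holds if $u_0(x)=o(|x|^{-N}(\log|x|)^{-N-2})$, and it fails if $u_0$ is bounded from below by a positive multiple of that weight for large $|x|$. A characterization in the same spirit, for convergence in relative error in the fast $p$-Laplacian equation without absorption, is due to Bonforte, Simonov and Stan \cite{BSS}; their tail condition is algebraic.

The second result concerns the rate. Here we assume that
\begin{equation}\label{data2}
u_0\le\cB_{M_0}(T_0,\cdot)\quad\hbox{for some } M_0>0,\ T_0>0.
\end{equation}
Under \eqref{data}, this means compact support if $p>2$, a Gaussian upper bound if $p=2$, and $u_0(x)=O(|x|^{-p/(2-p)})$ if $p<2$.

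\begin{theorem}\label{th.2}
Assume \eqref{range}. There is a constant $b=b(N,p)\in\real$, given explicitly in \eqref{b}, such that the following holds with
$$
m_\sharp(t):=(\kappa\log t+b\log\log t)^{-(N+1)}.
$$
If $u_0$ satisfies \eqref{data} and \eqref{data2}, then there is $C>0$ such that, for all large $t$ and all $x\in\real^N$,
\begin{equation}\label{sandwich}
(1-\delta_t)\,\cB_{m_\sharp(t)}\big(t,(1+\delta_t)x\big)\le u(t,x)\le(1+\delta_t)\,\cB_{m_\sharp(t)}\big(t,(1-\delta_t)x\big),\qquad \delta_t:=\frac{C}{\log t}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.rate}
Under the assumptions of Theorem~\ref{th.2}, let $r\in[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item $\|u(t)-\cB_{m_\sharp(t)}(t)\|_r=O\big(\|\cB_{m_*(t)}(t)\|_r/\log t\big)$. There is no function which, in place of $\cB_{m_\sharp(t)}(t,x)$, makes this true with $o$ instead of $O$ for all compactly supported data.
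\item With $\Lambda(\rho):=\eta\,(pB(\rho)-(p-2)\rho B'(\rho))$,
$$
\lim_{t\to\infty}\frac{\log t}{\log\log t}\,\frac{\|u(t)-\cB_{m_*(t)}(t)\|_r}{\|\cB_{m_*(t)}(t)\|_r}=\frac{(N+1)|b|}{\kappa}\,\frac{\|\Lambda\|_r}{\|B\|_r}.
$$
\item If $p>2$, the set $\{u(t)>0\}$ lies between two balls centered at the origin with radii $\rho_*\ell(m_\sharp(t),t)(1+O(1/\log t))$. If $p<2$, then $\|u(t)/\cB_{m_\sharp(t)}(t)-1\|_\infty=O(1/\log t)$.
\end{enumerate}
\end{corollary}

For $p>2$, part (iii) sharpens \cite[Proposition~1.2]{IL15}, which locates the free boundary up to multiplicative constants. By (i) and (ii), the relative error in \cite[Theorem~1.1]{IL15} is exactly of order $\log\log t/\log t$ if $b\ne0$, and is $O(1/\log t)$ if $b=0$. For $N\ge2$ we show that $b\ne0$ for all $p>2$ outside a discrete set; we do not determine all the zeros of $b$.

As in \cite{GV91,GL07,IL15}, the profile is selected by an ordinary differential equation for the mass. We reach this equation without a center manifold or a stability theorem. Mass is lost so slowly that, on long intervals of the variable $\log t$, the solution stays close in $L^1$ to a solution of the $p$-Laplacian equation. The energy identity then turns this into control of the absorption. For the necessity of (a), we follow the mass initially located in a distant annulus and show that enough of it survives to be seen at the origin. For Theorem~\ref{th.2} we deform the level sets of $B$ to obtain very accurate barriers; an undeformed Barenblatt profile is used as a subsolution in \cite{IL15}.

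\medskip

\noindent\emph{Organisation of the paper.} Section~\ref{sec.mass} contains the estimates on the mass, and Theorem~\ref{th.1} is proved in Section~\ref{sec.conv}. The barriers are built in Section~\ref{sec.barriers} and applied in Section~\ref{sec.rate}. The constant $b$ is studied in the Appendix.

\section{Estimates on the mass}\label{sec.mass}

By a \emph{solution} we mean the solution to \eqref{eq1} with data satisfying \eqref{data}. We write
$$
M_u(t):=\|u(t)\|_1,\qquad a_u(s):=M_u(e^s)^{-1/(N+1)}.
$$
In this section $C$ depends only on $N$ and $p$. We fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$, and put $\chi_R:=\chi(\cdot/R)$. The exponents satisfy
$$
\frac p2<q<p,\qquad q-p+1=\frac1{N+1},\qquad 2q-p=\frac1{(N+1)\eta},\qquad (N+1)q-N=\frac1\eta .
$$
We use the following known results.

\begin{itemize}
\item[\bf(F1)] Problem \eqref{eq1} has a unique bounded, continuous, non-negative viscosity solution. It is also a weak solution, the norms $\|u(t)\|_1$, $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_\infty$ are non-increasing, and $M_u(t)\to0$ as $t\to\infty$. See \cite{BtL08} for $p>2$, \cite{BL99,GGK03} for $p=2$, and \cite{IL12} for $p<2$. The comparison principle holds for bounded uniformly continuous viscosity sub- and supersolutions \cite{GGIS,OS}. For $p<2$ these are understood in the sense of \cite{OS}.

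\item[\bf(F2)] The equation $\partial_tv=\Delta_pv$ generates an order-preserving semigroup of contractions $S(t)$ on $L^1(\real^N)$. If $f\ge0$ has mass $M>0$, then so does $S(t)f$, the norm $\|\nabla S(t)f\|_p$ is non-increasing, and
$$
\|S(t)f\|_\infty\le CM^{p\eta}t^{-N\eta},\qquad\lim_{t\to\infty}\|S(t)f-\cB_M(t)\|_1=0.
$$
See \cite{KV88,Vaz06} and, for $p<2$, \cite{BSS}. By comparison, $u(t)\le S(t-\tau)u(\tau)$ for $t>\tau\ge0$, so that
\begin{equation}\label{compS}
\begin{split}
\|u(t)\|_\infty&\le CM_u(\tau)^{p\eta}(t-\tau)^{-N\eta},\\
\|S(t-\tau)u(\tau)-u(t)\|_1&=M_u(\tau)-M_u(t).
\end{split}
\end{equation}

\item[\bf(F3)] For $t>\tau\ge0$ and almost every $x$,
$$
|\nabla u(t,x)|\le C\|u(\tau)\|_\infty^{2/p}\Big((t-\tau)^{-1/p}+\|u(\tau)\|_\infty^{1/(pN\eta)}\Big).
$$
If $p<2$, the factor $\|u(\tau)\|_\infty^{2/p}$ may be replaced by $u(t,x)^{2/p}$. See \cite[Theorem~1.1]{BtL08}, \cite{GGK03} and \cite[Theorem~1.3]{IL12}.
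\end{itemize}

We start with integral bounds on the gradient, obtained in the manner of DiBenedetto and Herrero \cite{DBH}.

\begin{lemma}\label{lem.int}
Let $u$ be a solution, $0\le t_1<t_2$, and let $\Omega\subset\real^N$ be measurable. Then
\begin{align}
M_u(t_1)-M_u(t_2)&=\int_{t_1}^{t_2}\!\!\int_{\real^N}|\nabla u|^q,\label{massid}\\
\int_{t_1}^{t_2}\!\!\int_\Omega|\nabla u|^q&\le C\|u(t_1)\|_\infty^{(2q-p)/p}M_u(t_1)^{q/p}\Big(\int_{t_1}^{t_2}\!\!\int_\Omega u\Big)^{1-q/p}.\label{absq}
\end{align}
Moreover, there is $\gamma=\gamma(N,p)>0$ such that, for $M\ge\|u_0\|_1$ and $t,R>0$,
\begin{align}
\int_{\{|x|>2R\}}u(t)&\le\int_{\{|x|>R\}}u_0+CM\Big(\frac{\ell(M,t)}R\Big)^\gamma,\label{out}\\
\int_{\{|x|<R\}}u(t)&\le\int_{\{|x|<2R\}}u_0+CM\Big(\frac{\ell(M,t)}R\Big)^\gamma.\label{in}
\end{align}
Estimate \eqref{out} also holds with $(S(t)f,f)$ in place of $(u(t),u_0)$, for $0\le f\in L^1(\real^N)$.
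\end{lemma}

\begin{proof}
Let $\varphi\in C^1([0,\infty))$ be non-decreasing with $\varphi(0)=0$, and let $\Phi(z):=\int_0^z\varphi$. We test \eqref{eq1} with $\varphi(u)\chi_R$. The term containing $\nabla\chi_R$ is $O(1/R)$, because $\nabla u$ is bounded and $u$ is integrable. Letting $R\to\infty$ gives
\begin{equation}\label{energy}
\int\Phi(u(t_2))+\int_{t_1}^{t_2}\!\!\int\big(\varphi'(u)|\nabla u|^p+\varphi(u)|\nabla u|^q\big)=\int\Phi(u(t_1)).
\end{equation}
For $\alpha\in(0,1)$, take $\varphi(z)=(z+\delta)^\alpha-\delta^\alpha$ and let $\delta\to0$. We find
$$
\alpha\int_{t_1}^{t_2}\!\!\int_{\{u>0\}}u^{\alpha-1}|\nabla u|^p\le\|u(t_1)\|_\infty^\alpha M_u(t_1).
$$
By H\"older's inequality, for $k\in(0,p)$,
\begin{equation}\label{holder}
\int_{t_1}^{t_2}\!\!\int_\Omega|\nabla u|^k\le\Big(\frac{\|u(t_1)\|_\infty^\alpha M_u(t_1)}{\alpha}\Big)^{k/p}\Big(\int_{t_1}^{t_2}\!\!\int_\Omega u^{(1-\alpha)k/(p-k)}\Big)^{1-k/p}.
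\end{equation}
The choice $k=q$, $\alpha=2-p/q$ gives \eqref{absq}.

Next take $k=p-1$, and choose $\alpha\in(0,1)$ such that
$$
\nu:=(1-\alpha)(p-1)\le1,\qquad\gamma:=\frac{1-N\eta\alpha(p-1)}{p\eta}>0.
$$
The value $\alpha=(p-2)/(p-1)$ works if $p>2$, and any small $\alpha$ works if $p\le2$. For $\Omega=\{|x|<2R\}$ we have $\int_\Omega u^\nu\le CM^\nu R^{N(1-\nu)}$. Hence \eqref{holder} and \eqref{compS} yield
$$
\frac1R\int_\tau^{2\tau}\!\!\int_\Omega|\nabla u|^{p-1}\le\frac CR\big(M^{1+\alpha p\eta}\tau^{-\alpha N\eta}\big)^{\frac{p-1}p}\big(\tau M^\nu R^{N(1-\nu)}\big)^{\frac1p}=CM\Big(\frac{\ell(M,\tau)}R\Big)^\gamma.
$$
Summing over $\tau=2^{-j}t$, $j\ge1$, we obtain
$$
\int_0^t\!\!\int|\nabla u|^{p-1}|\nabla\chi_R|\le CM\Big(\frac{\ell(M,t)}R\Big)^\gamma.
$$
Testing \eqref{eq1} with $\chi_R$ now gives \eqref{in} and, as $R\to\infty$, \eqref{massid}. Subtracting the identity for $\chi_R$ from \eqref{massid} gives \eqref{out}. The same proof applies to $S(t)f$ for Lipschitz continuous $f$, and the general case follows by density.
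\end{proof}

\begin{lemma}\label{lem.slow}
Every solution satisfies $M_u(t)>0$ for all $t$. Also $M_u(1)\ge c\|u_0\|_1$, where $c>0$ depends only on $N$, $p$ and an upper bound for $\|u_0\|_\infty$. Furthermore, there is $\delta_0=\delta_0(N,p)>0$ such that, if $M_u(e^{s-2})\le\delta_0$, then
\begin{equation}\label{slow}
0\le a_u(s')-a_u(s)\le C(1+s'-s)\qquad\hbox{for all } s'\ge s.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{massid} and \eqref{absq},
$$
M_u(t_1)-M_u(t_2)\le C\|u(t_1)\|_\infty^{(2q-p)/p}(t_2-t_1)^{1-q/p}M_u(t_1).
$$
So at most half of the mass is lost on any time interval of a fixed small length, which depends on the bound for $\|u_0\|_\infty$. This proves the first two assertions. Inserting \eqref{compS} in the same inequality, we get
$$
M_u(t)-M_u(et)\le C_1M_u(t/e)^{1/(N+1)}M_u(t),\qquad t>0.
$$
Choose $\delta_0$ with $C_1\delta_0^{1/(N+1)}\le1/2$, and let $t=e^s$ with $M_u(t/e^2)\le\delta_0$. The inequality at time $t/e$ gives $M_u(t/e)\le2M_u(t)$. At time $t$ it then gives $M_u(et)\ge(1-\xi)M_u(t)$ with $\xi:=\min\{1/2,\,2C_1/a_u(s)\}$. Hence $a_u(s+1)\le(1+2\xi)a_u(s)\le a_u(s)+4C_1$. Iteration proves \eqref{slow}.
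\end{proof}

We next need a uniform version of the convergence in (F2).

\begin{lemma}\label{lem.unif}
There is a function $\omega$ with $\omega(z)\to0$ as $z\to0^+$ such that, for every $f\ge0$ of mass $M>0$ and all $t,R>0$,
$$
\|S(t)f-\cB_M(t)\|_1\le M\,\omega\Big(\frac R{\ell(M,t)}\Big)+2\int_{\{|x|>R\}}f.
$$
\end{lemma}

\begin{proof}
Moving the mass that lies in $\{|x|>R\}$ into $\{|x|<R\}$ changes $f$ by $2\int_{\{|x|>R\}}f$ in $L^1$. By contraction and scaling, it thus suffices to show that $\|S(t)f-\cB_1(t)\|_1\to0$ uniformly on the set $\mathcal F$ of non-negative functions of mass one vanishing for $|x|>1$.

The set $S(1)\mathcal F$ is bounded in $L^1\cap L^\infty$ and is tight by \eqref{out}. Its elements satisfy $\|\nabla S(1)f\|_p^p\le\|S(1/2)f\|_2^2\le C$. It is therefore precompact in $L^1$. Given $\theta>0$, choose $f_1,\dots,f_n\in\mathcal F$ such that the $S(1)f_i$ form a $\theta$-net in $S(1)\mathcal F$. For $t\ge1$ and $f\in\mathcal F$, contraction gives
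$$
\|S(t)f-\cB_1(t)\|_1\le\theta+\max_i\|S(t)f_i-\cB_1(t)\|_1,
$$
and the maximum tends to zero by (F2).
\end{proof}

The last lemma of this section shows that closeness to a Barenblatt solution in $L^1$ already determines the rate of absorption. Its proof uses no convexity of $|\cdot|^q$.

\begin{lemma}\label{lem.rate}
For each $\theta>0$ there is $\delta_1(\theta)>0$ with the following property. If a solution $u$ and numbers $M>0$, $s\in\real$ satisfy
$$
\|u(t)-\cB_M(t)\|_1\le\delta_1(\theta)M\qquad\hbox{for all } t\in[e^{s-1},e^{s+1}],
$$
then $|a_u(s+1)-a_u(s)-\kappa|\le\theta$.
\end{lemma}

\begin{proof}
Consider a sequence $(u_j,M_j,s_j)$ satisfying the hypothesis with constants tending to zero in place of $\delta_1(\theta)$. We must show that $a_{u_j}(s_j+1)-a_{u_j}(s_j)\to\kappa$. With $\ell_j:=\ell(M_j,e^{s_j})$, the function
$$
w_j(\tau,y):=M_j^{-1}\ell_j^N\,u_j(e^{s_j}\tau,\ell_jy)
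$$
solves $\partial_\tau w_j-\Delta_pw_j+\e_j|\nabla w_j|^q=0$ with $\e_j:=M_j^{1/(N+1)}$. Also $w_j(\tau)\to\cB_1(\tau)$ in $L^1$, uniformly for $\tau\in[1/e,e]$.

By \eqref{compS}, the sequence $(w_j)$ is uniformly bounded on $V:=[1,e]\times\real^N$, so it converges in $L^2(\real^N)$ at $\tau=1$ and $\tau=e$. By \eqref{massid},
$$
\e_j\iint_V|\nabla w_j|^q=\|w_j(1)\|_1-\|w_j(e)\|_1\to0.
$$
Identity \eqref{energy} with $\varphi(z)=z$ now gives
$$
\lim_{j\to\infty}\iint_V|\nabla w_j|^p=\frac12\|\cB_1(1)\|_2^2-\frac12\|\cB_1(e)\|_2^2=\iint_V|\nabla\cB_1|^p.
$$
Thus $\nabla w_j\to\nabla\cB_1$ weakly in $L^p(V)$, and then strongly by uniform convexity.

Inequality \eqref{absq} is invariant under the above rescaling. It shows that the integral of $|\nabla w_j|^q$ over $[1,e]\times\{|y|>R\}$ tends to zero as $R\to\infty$, uniformly in $j$. Since $q<p$, we conclude that
$$
\frac{M_{u_j}(e^{s_j})-M_{u_j}(e^{s_j+1})}{M_j^{(N+2)/(N+1)}}=\iint_V|\nabla w_j|^q\longrightarrow\iint_V|\nabla\cB_1|^q=\int_1^e\frac{(N+1)\kappa}{\tau}\,d\tau=(N+1)\kappa.
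$$
Both masses in the numerator are equivalent to $M_j$, and the mean value theorem completes the proof.
\end{proof}

\section{Convergence. Proof of Theorem~\ref{th.1}}\label{sec.conv}

Both directions rely on the next proposition.

\begin{proposition}\label{pr.shape}
Let $u$ and $u_j$, $j\ge1$, be solutions with $u_j(0)\le u_0$. Let $t_j\to\infty$, and set $M_j:=M_{u_j}(t_j)$ and $\ell_j:=\ell(M_j,t_j)$. Assume that, for some $c>0$ and $\beta\in(0,\eta)$,
$$
M_j\ge c\,(\log t_j)^{-(N+1)},\qquad\int_{\{|x|>t_j^\beta\}}u_j(0)=o\big((\log t_j)^{-(N+1)}\big).
$$
Then $M_j^{-1}\ell_j^N\,u_j(t_j,\ell_j\,\cdot)\to B$ in $L^1(\real^N)\cap L^\infty(\real^N)$.
\end{proposition}

\begin{proof}
By comparison, $M_{u_j}(t)\le M_u(t)$ for all $t$. In particular $M_j\to0$. Put
$$
K:=p+\frac2{\gamma\eta},\qquad\tau_j:=t_jM_j^K,\qquad R_j:=\tau_j^\eta M_j^{-2/\gamma},\qquad\widetilde M_j:=M_{u_j}(\tau_j).
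$$
The lower bound on $M_j$ gives $\log\tau_j\sim\log t_j$, so that $R_j\ge t_j^\beta$ for large $j$. By \eqref{out} with $M=\|u_0\|_1$,
$$
\int_{\{|x|>2R_j\}}u_j(\tau_j)\le o(M_j)+O(M_j^2)=o(M_j).
$$
Since $\tau_j\to\infty$, we may apply \eqref{slow} and get
$$
0\le M_j^{-1/(N+1)}-\widetilde M_j^{-1/(N+1)}\le C(1+K|\log M_j|).
$$
Hence $\widetilde M_j\sim M_j$. Also $\tau_j=o(t_j)$, and therefore
$$
\frac{R_j}{\ell(\widetilde M_j,t_j-\tau_j)}\sim M_j^{K\eta-2/\gamma-(p-2)\eta}=M_j^{2\eta}\to0.
$$
Lemma~\ref{lem.unif} with $f=u_j(\tau_j)$, together with \eqref{compS}, yields
$$
\|u_j(t_j)-\cB_{\widetilde M_j}(t_j-\tau_j)\|_1=o(M_j).
$$
After rescaling, this is the convergence in $L^1$.

Next, $M_{u_j}(t_j/4)\le\widetilde M_j\le2M_j$ for large $j$. So \eqref{compS} and (F3) with $\tau=t_j/2$ give
$$
\|\nabla u_j(t_j)\|_\infty\le CM_j^{2\eta}t_j^{-(N+1)\eta}=CM_j\ell_j^{-N-1}.
$$
The rescaled functions are thus uniformly Lipschitz continuous, and their convergence in $L^1$ implies uniform convergence.
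\end{proof}

For later use we note that
\begin{equation}\label{norms}
\|\cB_M(t)\|_r=M^{\nu_r}\,t^{-N\eta(1-1/r)}\|B\|_r,\qquad\nu_r:=\frac1r+p\eta\Big(1-\frac1r\Big)>0.
\end{equation}

\medskip

\noindent\textbf{Sufficiency of the tail condition.} Assume (a). Since $M_u(t)\to0$, Lemma~\ref{lem.slow} gives $M_u(t)\ge c(\log t)^{-(N+1)}$ for large $t$. Proposition~\ref{pr.shape} applies with $u_j=u$, $\beta=\eta/2$ and any sequence $t_j\to\infty$. Therefore
\begin{equation}\label{shape}
\|u(t)-\cB_{M_u(t)}(t)\|_r=o\big(\|\cB_{M_u(t)}(t)\|_r\big),\qquad r\in[1,\infty].
\end{equation}
By \eqref{slow}, $M_u(e^{s\pm1})\sim M_u(e^s)$ as $s\to\infty$. We may thus apply Lemma~\ref{lem.rate} with $M=M_u(e^s)$ and any $\theta>0$, and we obtain $a_u(s+1)-a_u(s)\to\kappa$. As $a_u$ is monotone, $a_u(s)\sim\kappa s$, that is, $M_u(t)\sim m_*(t)$. Together with \eqref{shape}, this proves (b). Clearly (b) implies (c) and (d).

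\medskip

\noindent\textbf{Necessity of the tail condition.} Let $\Theta(R):=\int_{\{|x|>R\}}u_0$, and assume that
$$
\limsup_{R\to\infty}(\log R)^{N+1}\Theta(R)>\sigma>0.
$$
We show that (c) and (d) both fail. Let $\delta\in(0,1/2)$, to be fixed in Step~2. There is a sequence of radii $R\to\infty$ along which
\begin{equation}\label{annulus}
\Theta(R)-\Theta(R^{1+\delta})\ge\frac{\sigma\delta}2(\log R)^{-(N+1)}.
\end{equation}
Otherwise, summing the opposite inequality over the radii $R^{(1+\delta)^k}$, $k\ge0$, would give $\Theta(R)\le\sigma(\log R)^{-(N+1)}$ for all large $R$.

From now on $R$ belongs to this sequence and is large, depending on $\delta$. The symbol $o(1)$ refers to $R\to\infty$ with $\delta$ fixed. The constants $C$, $c_1$, $c_2$ may depend on $u_0$ and $\sigma$, but not on $\delta$ or $R$. We write $R=e^{\eta L}$.

Fix $R_0$ with $u_0\chi_{R_0}\not\equiv0$, and let $z$, $\hat u$, $\tilde u$ be the solutions with data
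$$
z(0)=u_0\,\chi_{R^{1+\delta}},\qquad\hat u(0)=u_0\,\chi_{R_0},\qquad\tilde u(0)=z(0)\,(1-\chi_{R/2}).
$$
Then $\max\{\hat u,\tilde u\}\le z\le u$. The solution $\hat u$ does not depend on $R$, and it satisfies (b) by the first part of the proof.

\smallskip

\emph{Step 1: the annulus produces an excess of mass.} Let $s_0:=(1-\delta)L$. The initial mass of $\tilde u$ is at most $\Theta(R/2)\le\delta_0$, and it is bounded from below by \eqref{annulus}. Lemma~\ref{lem.slow} gives $a_{\tilde u}(s_0)\le C\delta^{-1/(N+1)}L$, that is,
$$
M_{\tilde u}(e^{s_0})\ge c_1\delta L^{-(N+1)}.
$$
By \eqref{out} and \eqref{in},
$$
\int_{\{|x|>R/4\}}\hat u(e^{s_0})+\int_{\{|x|<R/4\}}\tilde u(e^{s_0})\le Ce^{-\gamma\eta\delta L}.
$$
Using $z\ge\hat u$ for $|x|<R/4$ and $z\ge\tilde u$ for $|x|>R/4$, we deduce that
$$
M_z(e^{s_0})\ge(1+o(1))\,m_*(e^{s_0})+c_1\delta L^{-(N+1)}.
$$
Set $\Gamma(s):=\kappa s-a_z(s)$. Since $s_0\in[L/2,L]$, it follows that $\Gamma(s_0)\ge c_2\delta L$ for some $c_2>0$.

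\smallskip

\emph{Step 2: the excess persists.} Let $\theta:=c_2/10$ and $n:=\lceil4\delta L\rceil$. We claim that, for a suitable $\delta$,
\begin{equation}\label{persist}
\Gamma(s_0+k)\ge c_2\delta L-k\theta,\qquad k=0,\dots,n.
\end{equation}
Assume this for some $k<n$, and put $s:=s_0+k$. Since $M_z\le M_u$ and $M_u(t)\to0$, estimate \eqref{slow} gives $|\Gamma(s')-\Gamma(s)|\le C$ for $|s'-s|\le1$.

If $\Gamma(s)>2c_2\delta L$, then $\Gamma(s+1)\ge c_2\delta L$, and \eqref{persist} holds for $k+1$.

If $\Gamma(s)\le2c_2\delta L$, then $a_z(s')\ge\kappa s'-3c_2\delta L$ for $|s'-s|\le1$. For small $\delta$ this gives $M_z(t)\le(1+C\delta)m_*(t)$ for $t\in[e^{s-1},e^{s+1}]$. As $z\ge\hat u$, we find, for these $t$ and with $M:=m_*(e^s)$,
$$
\|z(t)-\cB_M(t)\|_1\le M_z(t)-M_{\hat u}(t)+\|\hat u(t)-\cB_M(t)\|_1\le(C\delta+o(1))M,
$$
uniformly in $k$. We now fix $\delta$ so small that $C\delta<\delta_1(\theta)$. Lemma~\ref{lem.rate} gives $\Gamma(s+1)\ge\Gamma(s)-\theta$, and \eqref{persist} again holds for $k+1$.

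\smallskip

\emph{Step 3: the excess reaches the origin.} Let $s_1:=s_0+n$, so that $(1+3\delta)L\le s_1\le3L$, and let $t_R:=e^{s_1}$. By \eqref{persist}, $\Gamma(s_1)\ge c_2\delta L/2$. Hence
$$
M_z(t_R)\ge\lambda\,m_*(t_R)
$$
for some $\lambda>1$ independent of $R$. Moreover, $z(0)$ vanishes for $|x|>2e^{(1+\delta)\eta L}$, and so for $|x|>t_R^\beta$ with $\beta:=\eta(1+2\delta)/(1+3\delta)<\eta$. Proposition~\ref{pr.shape} thus applies to the solutions $z$ at the times $t_R$. Since $u\ge z$, it follows from \eqref{norms} that, for all $r\in[1,\infty]$,
$$
\liminf_{R\to\infty}\frac{\|u(t_R)\|_r}{\|\cB_{m_*(t_R)}(t_R)\|_r}\ge\lambda^{\nu_r}>1,\qquad\liminf_{R\to\infty}\frac{u(t_R,0)}{\cB_{m_*(t_R)}(t_R,0)}\ge\lambda^{p\eta}>1.
$$
So (c) and (d) fail, and Theorem~\ref{th.1} is proved. \qed

\section{Scaling variables and barriers}\label{sec.barriers}

On $I:=(0,\rho_*)$ the profile satisfies $B'<0$ and $|B'|^{p-1}=\eta\rho B$. We set
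$$
D:=-\rho B',\qquad\Pi:=B+D,\qquad\langle f\rangle:=\int_{\{|y|<\rho_*\}}f(|y|)\,dy.
$$
Then $\langle B\rangle=1$ and $\langle D\rangle=N$, so that $\Lambda=\eta(pB+(p-2)D)$ satisfies $\langle\Lambda\rangle=1$.

Let $Y$ be the space of continuous functions $f$ on $I$ such that $f/\Pi$ is bounded. Let $Z$ be the space of $h\in C^2(I)$ such that $h$ and $\rho h'$ are bounded and $\rho B(\rho h)''\in Y$. We define
$$
\cL h:=\eta\rho^{1-N}\Big(\rho^NB\,\big(ph+(p-1)\rho h'\big)\Big)'.
$$

\begin{lemma}\label{lem.lin}
The function $|B'|^q$ belongs to $Y$. For every $f\in Y$, the formulas
\begin{equation}\label{gh}
g(\rho):=\frac1{\eta\rho^NB(\rho)}\int_0^\rho\big(f-\langle f\rangle\Lambda\big)\sigma^{N-1}d\sigma,\qquad h(\rho):=\frac{\rho^{-p'}}{p-1}\int_0^\rho g\,\sigma^{p'-1}d\sigma
\end{equation}
define a function $h\in Z$ with $\cL h+\langle f\rangle\Lambda=f$.
\end{lemma}

\begin{proof}
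We have $|B'|^q=\eta^{q/(p-1)}B\,(\rho^qB^{1/(N+1)})^{1/(p-1)}$. The last factor is clearly bounded if $p\ge2$. If $p<2$, then $B$ decays like $\rho^{-p/(2-p)}$, and this factor is bounded because $p-q(N+1)(2-p)=(p-1)/\eta>0$.

The function $g$ is bounded near $\rho=0$. Since $f-\langle f\rangle\Lambda$ has integral zero, we may replace $\int_0^\rho$ by $-\int_\rho^{\rho_*}$ in its definition. For $\rho$ near $\rho_*$,
$$
\int_\rho^{\rho_*}\Pi\,\sigma^{N-1}d\sigma=\rho^NB(\rho)+(N+1)\int_\rho^{\rho_*}B\,\sigma^{N-1}d\sigma\le C\rho^NB(\rho).
$$
The inequality follows from the monotonicity of $B$ if $p>2$, from the Gaussian decay if $p=2$, and from $p/(2-p)>N$ if $p<2$. So $g$ is bounded on $I$.

Next, $|h|\le\|g\|_\infty/p$ and $ph+(p-1)\rho h'=g$. Hence $\rho h'$ is bounded and $\cL h=f-\langle f\rangle\Lambda$. Finally,
$$
\rho Bg'=\eta^{-1}(f-\langle f\rangle\Lambda)-(NB-D)g\in Y,
$$
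and $(p-1)(\rho h)''=g'-h'$. Thus $h\in Z$.
\end{proof}

\begin{proposition}\label{pr.barriers}
There are $b\in\real$, $\bar m>0$ and $C_2>0$, depending only on $N$ and $p$, with $C_2\bar m^{1/(N+1)}\le1/2$ and with the following property. For all $T>0$ and $m_0\in(0,\bar m]$, there are a subsolution $U^-$ and a supersolution $U^+$ to the equation in \eqref{eq1} on $[T,\infty)\times\real^N$, and decreasing functions $m_\pm$ with $m_\pm(T)=m_0$, such that
\begin{equation}\label{mpm}
m_\pm(t)^{-1/(N+1)}=\kappa\log t+b\log\log t+O(1)\qquad\hbox{as } t\to\infty
\end{equation}
and, with $\e_\pm:=m_\pm(t)^{1/(N+1)}$,
\begin{equation}\label{Upm}
\cB_{m_\pm(t)}\big(t,(1+C_2\e_\pm)x\big)\le U^\pm(t,x)\le\cB_{m_\pm(t)}\big(t,(1-C_2\e_\pm)x\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Let $s=\log t$. For $h_k\in Z$ and $\mu_k\in\real$ to be chosen, with $\mu_1>0$, we put
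$$
h:=\sum_{k=1}^3\e^kh_k,\qquad\mu:=\sum_{k=1}^3\e^k\mu_k,\qquad P:=1+h,\qquad Q:=1+h+\rho h'.
$$
Here $\e=\e(s)$ is the solution to
\begin{equation}\label{ode}
\frac{d\e}{ds}=-\frac{\mu\,\e}{N+1},\qquad\e(\log T)=m_0^{1/(N+1)}.
\end{equation}
If $\bar m$ is small, then $\mu\ge\mu_1\e/2$, the function $\e$ decreases to zero, and $P,Q\in[1/2,2]$. The map $\rho\mapsto\rho P$ has derivative $Q$, so it is increasing. We define $w(s,y)$ for $y\ge0$ by
$$
w(s,\rho P)=B(\rho),\qquad\rho\in I,
$$
extended by continuity at $y=0$ and, if $p>2$, by zero beyond the range of $\rho P$. We then set
$$
U(t,x):=m\,\ell^{-N}w\big(s,|x|/\ell\big),\qquad m:=\e^{N+1},\qquad\ell:=\ell(m,t).
$$
Since $|h|\le C\e$ and $B$ is non-increasing, $U$ satisfies \eqref{Upm}.

As $dm/ds=-\mu m$, we have $\partial_tU-\Delta_pU+|\nabla U|^q=m\ell^{-N}t^{-1}\cR$ at the points corresponding to $\rho\in I$, where
\begin{equation}\label{res1}
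\cR=\partial_sw-\Delta_pw-\eta(Nw+y\partial_yw)-\mu\eta\big(pw-(p-2)y\partial_yw\big)+\e|\partial_yw|^q
\end{equation}
and $\Delta_p$ acts on radial functions. At $y=\rho P$ one has $\partial_yw=B'/Q$, $\partial_sw=D\,\partial_sh/Q$ and $|\partial_yw|^{p-1}=\eta\rho BQ^{1-p}$. Therefore
\begin{equation}\label{res2}
\begin{split}
\cR={}&\frac{D\,\partial_sh}Q+\frac\eta{Q^p}\Big[B-D+(N-1)B\frac QP-(p-1)\frac{\rho B(\rho h)''}Q\Big]-\eta NB+\eta D\frac PQ\\
&-\mu\eta\Big(pB+(p-2)D\frac PQ\Big)+\e\frac{|B'|^q}{Q^q}.
\end{split}
\end{equation}

\emph{Step 2: choice of the coefficients.} The right-hand side of \eqref{res2} without its first term vanishes at $(h,\mu,\e)=(0,0,0)$. With $j:=(\rho h)'$, its linearization at this point is
$$
\eta\big[-pj(NB-D)+((N-1)B-D)\rho h'-(p-1)\rho Bj'\big]-\mu\Lambda+\e|B'|^q=-\cL h-\mu\Lambda+\e|B'|^q.
$$
In the first term of \eqref{res2} we have $\partial_sh=-\mu\sum_kk\e^kh_k/(N+1)$. So $\cR$ is a finite sum of products of an element of $Y$ with a smooth function of $\e$ and of the bounded quantities $h_k$, $\rho h_k'$. Taylor's formula gives, uniformly on $I$,
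$$
\cR=\sum_{k=1}^3\e^k\big(f_k-\cL h_k-\mu_k\Lambda\big)+O(\e^4)\,\Pi.
$$
Here $f_1=|B'|^q$, and $f_k\in Y$ depends only on the pairs $(h_i,\mu_i)$ with $i<k$. By Lemma~\ref{lem.lin} we can solve successively
$$
\cL h_1+\mu_1\Lambda=f_1,\qquad\cL h_2+\mu_2\Lambda=f_2,\qquad\cL h_3+\mu_3\Lambda=f_3\mp\Pi.
$$
In particular $\mu_1=\langle|B'|^q\rangle=(N+1)\kappa>0$, and neither $\mu_1$ nor $\mu_2$ depends on the sign. We denote the resulting functions by $U^\pm$ and $m_\pm$. Then $\cR=(\pm\e^3+O(\e^4))\Pi$, so that $\pm\cR\ge0$ on $I$ if $\bar m$ is small enough.

By \eqref{ode},
$$
\frac d{ds}\Big(\frac1\e\Big)=\kappa+\frac{\mu_2}{N+1}\,\e+O(\e^2).
$$
We deduce in turn that $\e=O(1/s)$, that $1/\e=\kappa s+O(\log s)$, and that $\e=1/(\kappa s)+O(s^{-2}\log s)$. One more integration gives \eqref{mpm} with $b:=\mu_2/\mu_1$.

\smallskip

\emph{Step 3: the points where the gradient vanishes.} Let $U$ be either of the functions $U^\pm$. It is of class $C^1$, bounded and uniformly continuous. Where $x\ne0$ and $U>0$, it is $C^2$ in $x$, has non-zero gradient, and satisfies the required inequality classically.

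If $p=2$, the second space derivatives of $U$ are bounded near $x=0$. So $U$ is a strong sub- or supersolution, and this suffices for comparison by the linear maximum principle.

Let $p\ne2$. A test function $\psi$ whose gradient vanishes at the contact point $(t_0,x_0)$ satisfies
\begin{equation}\label{flat}
\psi(t_0,x)-\psi(t_0,x_0)=o(|x-x_0|^{p'}).
\end{equation}
For $p>2$ this holds because $p'<2$. For $p<2$ it follows from the definition of admissible test functions in \cite{OS}; see also \cite[Section~6]{IL12}. At such a point one only has to check that $\partial_t\psi\le0$ for a subsolution, and that $\partial_t\psi\ge0$ for a supersolution.

Where $U=0$, we have $\nabla\psi=\nabla U=0$ and $\partial_t\psi=\partial_tU=0$, so both conditions hold. At $x_0=0$, we have $\partial_t\psi=\partial_tU<0$, because $U(t,0)=B(0)m^{p\eta}t^{-N\eta}$. This settles the case of $U^-$. Finally, $U^+(t_0,x)\le U^+(t_0,0)-c|x|^{p'}$ near $x=0$ for some $c>0$. By \eqref{flat}, no test function touches $U^+$ from below at $(t_0,0)$.
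\end{proof}

\section{Rates. Proofs of Theorem~\ref{th.2} and Corollary~\ref{cor.rate}}\label{sec.rate}

\begin{proof}[Proof of Theorem~\ref{th.2}]
By \eqref{Upm}, the barriers satisfy
$$
U^+(T,x)\ge\cB_{m_0}(T,2x),\qquad U^-(T,x)\le\cB_{m_0}(T,x/2).
$$
We use these inequalities to place $u$ between two time translates of barriers.

\smallskip

\emph{Upper bound.} The explicit form of $B$ shows that there are $K,R>0$ such that
$$
\cB_{M_0}(1,y)\le\cB_{\bar m}(K,2y)\quad\hbox{for }|y|\ge R,\qquad\min_{|y|\le R}\cB_{\bar m}(K,2y)>0.
$$
Indeed, if $p>2$, we take for $R$ the radius of the support of $\cB_{M_0}(1)$ and choose $K$ large. If $p=2$, any $K>4$ works with $R$ large. If $p<2$, any $K>2^p$ works with $R$ large, since $\cB_M(t,x)\sim c\,(t|x|^{-p})^{1/(2-p)}$ as $|x|\to\infty$, with $c$ independent of $M$.

By \eqref{data2} and comparison, $u(t)\le\cB_{M_0}(t+T_0)$. By \eqref{compS} and (F1), $t^{N\eta}\|u(t)\|_\infty\to0$. We write $x=(t+T_0)^\eta y$, and use the first bound for $|y|\ge R$ and the second for $|y|\le R$. For $t_+$ large enough, this gives
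$$
u(t_+,x)\le\cB_{\bar m}(T_+,2x)\quad\hbox{in }\real^N,\qquad T_+:=K(t_++T_0).
$$
Let $U^+$ be the supersolution with $(T,m_0)=(T_+,\bar m)$. By comparison, $u(t)\le U^+(t-t_++T_+)$ for $t\ge t_+$.

\smallskip

\emph{Lower bound.} Condition \eqref{data2} implies (a), so Theorem~\ref{th.1} provides $t_->0$ with $u(t_-,0)>0$. We claim that, for some $c,\ell_0>0$,
$$
u(t_-,x)\ge c\,B\big(|x|/(2\ell_0)\big),\qquad x\in\real^N.
$$
If $p>2$, this follows from continuity. If $p<2$, then $u(t_-)^{-(2-p)/p}$ has a bounded gradient on the positivity set by (F3), whence $u(t_-,x)\ge c(1+|x|)^{-p/(2-p)}$. If $p=2$, then $u$ solves a heat equation with the bounded drift $|\nabla u|^{q-2}\nabla u$, and Aronson's lower bound \cite{Ar68} gives $u(t_-,x)\ge ce^{-C|x|^2}$. The claim follows in each case.

Choose $m_0\le\min\{\bar m,c\ell_0^N\}$ and define $T_-$ by $\ell(m_0,T_-)=\ell_0$. Then $u(t_-,x)\ge\cB_{m_0}(T_-,x/2)$. The subsolution $U^-$ associated with $(T_-,m_0)$ therefore satisfies $u(t)\ge U^-(t-t_-+T_-)$ for $t\ge t_-$.

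\smallskip

\emph{Conclusion.} Let $t':=t-t_\pm+T_\pm$. By \eqref{mpm}, both ratios $m_\pm(t')/m_\sharp(t)$ and $\ell(m_\pm(t'),t')/\ell(m_\sharp(t),t)$ are $1+O(1/\log t)$, and $\e_\pm=O(1/\log t)$. Now \eqref{sandwich} follows from \eqref{Upm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rate}]
Since $D\in L^1\cap L^\infty$, we have $\|B(\lambda\,\cdot)-B\|_r\le C|\lambda-1|$ for $\lambda$ close to $1$. So \eqref{sandwich} gives the estimate in (i). It also gives (iii), because $D\le CB$ when $p<2$.

The map $M\mapsto\cB_M(1)$ is differentiable at $M=1$ with values in $L^1\cap L^\infty$, and its derivative is $\Lambda$. Moreover,
$$
\frac{m_\sharp(t)}{m_*(t)}=1-\Big(\frac{(N+1)b}\kappa+o(1)\Big)\frac{\log\log t}{\log t}.
$$
After rescaling, (ii) follows from the estimate in (i).

It remains to prove the optimality in (i). Let $u$ be a solution with compactly supported data. Then so is $v(t,x):=e^{N\eta}u(et,e^\eta x)$. Put
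$$
F(s):=\log\big(e^{N\eta(1-1/r)s}\|u(e^s)\|_r\big).
$$
The same quantity for $v$ is $F(s+1)$. If one function approximated both $u$ and $v$ with relative error $o(1/\log t)$, we would have $F(s+1)-F(s)=o(1/s)$. This would give $F(n)=o(\log n)$ along the integers. But $F(s)=-(N+1)\nu_r\log s+O(1)$ by Theorem~\ref{th.1} and \eqref{norms}, a contradiction.
\end{proof}

\appendix
\section{The constant $b$}\label{sec.b}

Let $g_1$ and $h_1$ be given by \eqref{gh} with $f=|B'|^q$, and recall that $\mu_1=\langle|B'|^q\rangle$. We integrate \eqref{res1} over $\real^N$ and pass to the variable $\rho$, the Jacobian being $P^{N-1}Q$. The terms in divergence form do not contribute, because $\rho^NB$ vanishes at both ends of $I$. Since $\int w=\langle DP^N\rangle/N$, we obtain
$$
\langle\cR P^{N-1}Q\rangle=\langle DP^{N-1}\partial_sh\rangle-\frac\mu N\langle DP^N\rangle+\e\,\langle|B'|^qP^{N-1}Q^{1-q}\rangle.
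$$
The left-hand side is $O(\e^3)$. The vanishing of the coefficient of $\e^2$ on the right gives
\begin{equation}\label{b}
b=\frac{\mu_2}{\mu_1}=\frac{\big\langle|B'|^q\big((N-q)h_1-(q-1)\rho h_1'\big)\big\rangle}{\langle|B'|^q\rangle}-\frac{N+2}{N+1}\,\langle Dh_1\rangle.
\end{equation}

\begin{proposition}
Let $N\ge2$. Then $b<0$ for large $p$, and the zeros of $p\mapsto b(N,p)$ in $(2,\infty)$ are isolated.
\end{proposition}

\begin{proof}
Let $p>2$, and put $\xi:=(\rho/\rho_*)^{p'}$, $n:=N/p'$ and $\nu:=1/(p-2)$. In the variable $\xi\in(0,1)$, the probability measures $\Lambda\,dy$, $\mu_1^{-1}|B'|^q\,dy$ and $N^{-1}D\,dy$ are Beta distributions, with respective parameters
$$
(n,\ \nu+1),\qquad(n+q/p,\ \nu q+1),\qquad(n+1,\ \nu+1).
$$
Let $F_1$ and $F_2$ be the distribution functions of the first two. By \eqref{gh},
$$
G(\xi):=\frac{\eta g_1}{\mu_1}=\frac{F_2(\xi)-F_1(\xi)}{p'\,\xi^n(1-\xi)^{1+\nu}}\int_0^1\sigma^{n-1}(1-\sigma)^{1+\nu}d\sigma,\qquad h_1=\frac1{p\,\xi}\int_0^\xi g_1\,d\xi'.
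$$
We have $|F_i|\le C\xi^n$ and $|1-F_i|\le C(1-\xi)^{1+\nu}$, uniformly for $p\ge3$. So $G$ is uniformly bounded for such $p$. The corresponding bounds on the moduli hold locally uniformly for complex $p$ near $(2,\infty)$. As $(p-1)\rho h_1'=g_1-ph_1$, formula \eqref{b} shows that $\eta b/\mu_1$ is analytic in $p\in(2,\infty)$.

As $p\to\infty$, we have $F_1\to\xi^N$ and $F_2\to(N+2)\xi^{N+1}-(N+1)\xi^{N+2}$. Hence
$$
G(\xi)\to\frac{(N+1)\xi-1}{N(N+1)}.
$$
Furthermore, $|h_1|+|\rho h_1'|\le C\|g_1\|_\infty/p$ and
$$
(N-q)h_1-(q-1)\rho h_1'=-g_1+(N+p-q)h_1+(p-q)\rho h_1',\qquad 0<p-q<1.
$$
The Beta distribution with parameters $(N+1,2)$ has mean $(N+1)/(N+3)$. Therefore
$$
\lim_{p\to\infty}\frac{\eta b}{\mu_1}=-\lim_{p\to\infty}\int_0^1G\,dF_2=-\frac{(N-1)(N+2)}{N(N+1)(N+3)}<0,
$$
and both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATU04} D.~Andreucci, A.~F.~Tedeev, and M.~Ughi, The Cauchy problem for degenerate parabolic equations with source and damping, \emph{Ukr. Math. Bull.} 1 (2004), 1--23.

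\bibitem{Ar68} D.~G.~Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BtL08} J.-Ph.~Bartier and Ph.~Lauren\c cot, Gradient estimates for a degenerate parabolic equation with gradient absorption and applications, \emph{J. Funct. Anal.} 254 (2008), 851--878.

\bibitem{BIL} S.~Benachour, R.~G.~Iagar, and Ph.~Lauren\c cot, Large time behavior for the fast diffusion equation with critical absorption, \emph{J. Differential Equations} 260 (2016), 8000--8024.

\bibitem{BKL04} S.~Benachour, G.~Karch, and Ph.~Lauren\c cot, Asymptotic profiles of solutions to viscous Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 83 (2004), 1275--1308.

\bibitem{BL99} S.~Benachour and Ph.~Lauren\c cot, Global solutions to viscous Hamilton--Jacobi equations with irregular initial data, \emph{Comm. Partial Differential Equations} 24 (1999), 1999--2021.

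\bibitem{BSS} M.~Bonforte, N.~Simonov, and D.~Stan, The Cauchy problem for the fast $p$-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour, \emph{J. Math. Pures Appl.} 163 (2022), 83--131.

\bibitem{DBH} E.~DiBenedetto and M.~A.~Herrero, On the Cauchy problem and initial traces for a degenerate parabolic equation, \emph{Trans. Amer. Math. Soc.} 314 (1989), 187--224.

\bibitem{GV91} V.~A.~Galaktionov and J.~L.~V\'azquez, Asymptotic behaviour of nonlinear parabolic equations with critical exponents. A dynamical systems approach, \emph{J. Funct. Anal.} 100 (1991), 435--462.

\bibitem{GL07} Th.~Gallay and Ph.~Lauren\c cot, Asymptotic behavior for a viscous Hamilton--Jacobi equation with critical exponent, \emph{Indiana Univ. Math. J.} 56 (2007), 459--479.

\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii, and M.-H.~Sato, Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains, \emph{Indiana Univ. Math. J.} 40 (1991), 443--470.

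\bibitem{GGK03} B.~H.~Gilding, M.~Guedda, and R.~Kersner, The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$, \emph{J. Math. Anal. Appl.} 284 (2003), 733--755.

\bibitem{IL12} R.~G.~Iagar and Ph.~Lauren\c cot, Positivity, decay, and extinction for a singular diffusion equation with gradient absorption, \emph{J. Funct. Anal.} 262 (2012), 3186--3239.

\bibitem{IL14} R.~G.~Iagar and Ph.~Lauren\c cot, Asymptotic behavior for a singular diffusion equation with gradient absorption, \emph{J. Differential Equations} 256 (2014), 2739--2777.

\bibitem{IL15} R.~G.~Iagar and Ph.~Lauren\c cot, Large time behavior for a quasilinear diffusion equation with critical gradient absorption, arXiv:1503.07704 (2015).

\bibitem{ILV} R.~G.~Iagar, Ph.~Lauren\c cot, and J.~L.~V\'azquez, Asymptotic behaviour of a nonlinear parabolic equation with gradient absorption and critical exponent, \emph{Interfaces Free Bound.} 13 (2011), 271--295.

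\bibitem{KV88} S.~Kamin and J.~L.~V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, \emph{Rev. Mat. Iberoam.} 4 (1988), 339--354.

\bibitem{LV07} Ph.~Lauren\c cot and J.~L.~V\'azquez, Localized non-diffusive asymptotic patterns for nonlinear parabolic equations with gradient absorption, \emph{J. Dynam. Differential Equations} 19 (2007), 985--1005.

\bibitem{OS} M.~Ohnuma and K.~Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, \emph{Comm. Partial Differential Equations} 22 (1997), 381--411.

\bibitem{Vaz06} J.~L.~V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\end{thebibliography}

\end{document}
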